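\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\PP}{{\mathcal P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Automorphisms of the pentablock]{An elementary determination of the automorphisms of the pentablock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kosi\'nski's description of the automorphism group of the pentablock. It needs no boundary extension of mappings, no Levi forms and no theorem on mappings of the symmetrised bidisc. The method also recovers the fact that proper holomorphic self-mappings of the pentablock are automorphisms.
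\end{abstract}

\maketitle

\section{Introduction}

The pentablock is the bounded domain
$$\PP=\{(A_{21},\tr A,\det A):\ A\in\CC^{2\times2},\ \|A\|<1\}\subset\CC^3.$$
Agler, Lykova and Young \cite{ALY} introduced it in connection with $\mu$-synthesis and found a four-parameter group of its automorphisms. Kosi\'nski \cite{Kos} proved that there are no others. The purpose of this note is to give an elementary proof of his result (Theorem~\ref{main}).

We know of two earlier proofs, the original one and that of Su, Tu and Wang \cite{STW}, which covers proper mappings. Both extend the mapping past $\overline\PP$ by a Bergman kernel theorem from \cite{Kos2}, separate two parts of $\partial\PP$ by their Levi forms, and apply the classification of proper self-mappings of the symmetrised bidisc \cite{EZ}. After that, \cite{Kos} uses two weighted rescalings and the polynomial convexity of $\PP$, while \cite{STW} uses a Shilov boundary argument and a rigidity theorem for complex ellipsoids.

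None of these ingredients is needed here. The only facts about $\PP$ that we quote are a defining inequality and the known automorphisms, both from \cite{ALY}. The tools are the maximum principle, the Schwarz lemma and the classical theorems of Montel, Hurwitz and Cartan.

We follow the normal families method of Remmert and Stein \cite{RS} (see also \cite[Chapter~5]{Nar}), which Edigarian \cite{Edi} and Edigarian and Zwonek \cite{EZ} applied to the symmetrised bidisc and polydisc. The new point is that the method works on $\PP$ itself, although the limit mappings are now of two kinds. Each kind satisfies a holomorphic differential equation, and we apply the maximum principle to the product of the two equations. This gives the last two components of an automorphism at once. The first is then found, as in \cite{Kos}, from the royal variety and Cartan's theorem.

\bigskip

Section~\ref{sec:geom} describes the two kinds of limits, and Section~\ref{sec:aut} proves the theorem. Section~\ref{sec:proper}, which is not needed for that proof, treats proper mappings.

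\bigskip

We write $\DD$ for the open unit disc and $\TT$ for its boundary. The symmetrised bidisc and its royal variety are
$$\GG_2=\{(\lambda+\mu,\lambda\mu):\ \lambda,\mu\in\DD\},\qquad \Sigma=\{(2\lambda,\lambda^2):\ \lambda\in\DD\}.$$
The components of a mapping $F$ into $\CC^3$ are $F_1,F_2,F_3$.

\section{Geometric properties of the pentablock}\label{sec:geom}

\subsection{A defining inequality}
The eigenvalues of a strict contraction lie in $\DD$, so $\PP\subset\CC\times\GG_2$. We use the following criterion.

\begin{theorem}[\cite{ALY}, Theorem~5.2]
A point $(a,s,p)\in\CC\times\GG_2$ belongs to $\PP$ if and only if
$$\sup_{z\in\DD}\frac{|a|(1-|z|^2)}{|1-sz+pz^2|}<1.$$
\end{theorem}

If $(s,p)=(\lambda+\mu,\lambda\mu)$, then $1-sz+pz^2=(1-\lambda z)(1-\mu z)$. This polynomial has no zeros in $\overline\DD$ exactly when $(s,p)\in\GG_2$. Hence $\PP$ consists of those $(a,s,p)\in\CC^3$ for which
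\begin{equation}\label{def}
|a|(1-|z|^2)<|1-sz+pz^2|\quad\text{for all }z\in\overline\DD.
\end{equation}
In particular, the fibres of $\PP$ over $\GG_2$ are discs centred at $0$. The identity $|1-\lambda z|^2=(1-|\lambda|^2)(1-|z|^2)+|z-\bar\lambda|^2$ gives the fibres over $\Sigma$:
\begin{equation}\label{royal}
(a,2\lambda,\lambda^2)\in\PP\iff |a|<1-|\lambda|^2.
\end{equation}
Moreover,
\begin{equation}\label{poly}
(a,\lambda+\mu,\lambda\mu)\in\PP\quad\text{if}\quad |a|<\tfrac14,\ |\lambda|<1,\ |\mu|<\tfrac12,
\end{equation}
because then $|1-\lambda z||1-\mu z|>\frac12(1-|z|)\geq\frac14(1-|z|^2)$ on $\overline\DD$.

\subsection{Limits lying in the boundary}
The next lemma takes the place of the study of Levi forms in \cite{Kos}. Its first alternative is the one met in \cite[Lemma~6]{EZ}, and the critical point equation in its proof occurs in \cite[Section~4]{ALY}.

\begin{lemma}\label{limits}
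Let $U\subset\CC^2$ be a domain and let $h$ be a locally uniform limit of holomorphic mappings $U\to\PP$. If $h(U)\not\subset\PP$, then at least one of the following holds:
\begin{enumerate}
\item[(i)] $1-zh_2+z^2h_3\equiv0$ for some constant $z\neq0$;
\item[(ii)] $h(U)$ lies in a complex line.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to the limit in \eqref{def} gives
\begin{equation}\label{weak}
|h_1|(1-|\zeta|^2)\leq|1-\zeta h_2+\zeta^2h_3|\quad\text{on $U$, for all }\zeta\in\overline\DD.
\end{equation}
At a point $x\in U$ with $h(x)\notin\PP$, equality holds for some $\zeta=z\in\overline\DD$. By \eqref{def}, the function $q=1-zh_2+z^2h_3$ is a limit of zero-free holomorphic functions. By Hurwitz's theorem, either $q\equiv0$, which is (i), or $q$ has no zeros.

In the second case the equality at $x$ forces $|z|<1$. The modulus of $(1-|z|^2)h_1/q$ is at most $1$ and equals $1$ at $x$, so
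$$(1-|z|^2)h_1\equiv\omega q\quad\text{for some }\omega\in\TT.$$
Thus \eqref{weak} is an equality for $\zeta=z$ at every point of $U$. In other words, at every point of $U$ the function
$$\DD\ni\zeta\mapsto|1-\zeta h_2+\zeta^2h_3|^2/(1-|\zeta|^2)^2$$
has a positive minimum at $z$. Applying $\partial/\partial\zeta$ to its logarithm we get
$$\frac{2zh_3-h_2}{q}+\frac{2\bar z}{1-|z|^2}=0,\quad\text{that is,}\quad(1+|z|^2)h_2=2(\bar z+zh_3).$$
So $h_2$, and with it $h_1$, is an affine function of $h_3$. This is (ii).
\end{proof}

\section{Group of automorphisms of $\PP$}\label{sec:aut}

Let $\omega\in\TT$, and let $\nu(\lambda)=\eta\frac{\lambda-\alpha}{1-\bar\alpha\lambda}$, with $\eta\in\TT$ and $\alpha\in\DD$, be an automorphism of $\DD$. By \cite[Theorem~7.1]{ALY}, the formula
$$f_{\omega,\nu}(a,\lambda+\mu,\lambda\mu)=\left(\frac{\omega\eta(1-|\alpha|^2)a}{(1-\bar\alpha\lambda)(1-\bar\alpha\mu)},\ \nu(\lambda)+\nu(\mu),\ \nu(\lambda)\nu(\mu)\right)$$
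defines an automorphism of $\PP$.

\begin{theorem}[Kosi\'nski]\label{main}
$$\Aut(\PP)=\{f_{\omega,\nu}:\ \omega\in\TT,\ \nu\in\Aut(\DD)\}.$$
Consequently, the orbit of $0$ is $\{0\}\times\Sigma$ and $\PP$ is not homogeneous.
\end{theorem}

We first determine the last two components. It costs nothing to do this for proper mappings. Like automorphisms, they have Jacobian not identically zero, since their fibres are finite (see \cite[Section~15.1]{Rud}).

\begin{proposition}\label{base}
For every proper holomorphic mapping $F:\PP\to\PP$ there is a holomorphic function $b:\DD\to\DD$ such that
$$(F_2,F_3)(a,\lambda+\mu,\lambda\mu)=\big(b(\lambda)+b(\mu),\ b(\lambda)b(\mu)\big)\quad\text{on }\PP.$$
\end{proposition}

\begin{proof}
Put $H(a,\lambda,\mu)=F(a,\lambda+\mu,\lambda\mu)$. This mapping is defined on a domain $\Omega\subset\CC\times\DD^2$ whose fibres over $\DD^2$ are discs centred at $0$. It is symmetric in $\lambda,\mu$, and its Jacobian is not identically zero. In particular, some $2\times2$ minor $M$ of the matrix $(\partial_aH,\partial_\mu H)$ is not identically zero.

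\smallskip
Step~1. Let $X=c_1\partial_a+c_2\partial_\mu$, where $c_1,c_2\in\CC$. We claim that
\begin{equation}\label{res}
R:=(XH_3)^2-H_2(XH_2)(XH_3)+H_3(XH_2)^2\equiv0\quad\text{on }\Omega.
\end{equation}
Let $U=\{(a,\mu):|a|<\frac14,\ |\mu|<\frac12\}$, and take $\lambda_n\in\DD$ with $|\lambda_n|\to1$. By \eqref{poly} the mappings $H(\cdot,\lambda_n,\cdot)$ are defined on $U$. By Montel's theorem a subsequence converges locally uniformly, with all derivatives, to a mapping $h$. The points $(a,\lambda_n+\mu,\lambda_n\mu)$ leave every compact subset of $\PP$ and $F$ is proper. So $h$ takes no value in $\PP$, and Lemma~\ref{limits} applies.

Only derivatives in $a$ and $\mu$ occur in $M$ and $R$. Along the subsequence these two functions therefore converge to the same expressions formed from $h$. In case (ii), $h$ has rank at most $1$, so $M\to0$. In case (i) we have $Xh_2=zXh_3$, so
$$R\to(Xh_3)^2(1-zh_2+z^2h_3)=0.$$
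In both cases $MR\to0$. Since $(\lambda_n)$ was arbitrary, for each $(a,\mu)\in U$ the holomorphic function $\lambda\mapsto(MR)(a,\lambda,\mu)$ tends to $0$ as $|\lambda|\to1$. It vanishes by the maximum principle. Hence $MR\equiv0$ on $\Omega$, and \eqref{res} follows because $M\not\equiv0$.

\smallskip
Step~2. Choose a polydisc $V\subset\Omega$ on which $H$ is locally biholomorphic and $H_2^2-4H_3$ has no zeros. On $V$ we can write $H_2=u+v$ and $H_3=uv$, where $u,v$ are holomorphic, nonconstant and nowhere equal. Then
$$0=R=(XH_3-uXH_2)(XH_3-vXH_2)=-(u-v)^2(Xu)(Xv).$$
Regard $Xu$ and $Xv$ as holomorphic functions on $\CC^2\times V$, the first two variables being $c_1,c_2$. Their product is zero, so one of them vanishes identically. Thus one of $u,v$, say $u$, depends on $\lambda$ alone.

By the symmetry of $H$, \eqref{res} also holds for $X=c_1\partial_a+c_2\partial_\lambda$. So one of $u,v$ depends on $\mu$ alone, and it must be $v$ because $u$ is nonconstant. Hence
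$$H_2=u(\lambda)+v(\mu),\qquad H_3=u(\lambda)v(\mu)\quad\text{on }V.$$

\smallskip
Step~3. By the identity principle, $H_2$ and $H_3$ are independent of $a$, and $\partial_\lambda\partial_\mu H_2=0$ on $\DD^2$. Since $H_2$ is symmetric, $H_2=b(\lambda)+b(\mu)$, where $b(\lambda)=\frac12H_2(0,\lambda,\lambda)\in\DD$. On $V$ this gives $u(\lambda)=b(\lambda)+c$ and $v(\mu)=b(\mu)-c$ with a constant $c$. Therefore
$$H_3=b(\lambda)b(\mu)+c\,(b(\mu)-b(\lambda))-c^2$$
on $V$, and so everywhere. As $H_3$ is symmetric and $b$ is nonconstant, $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F\in\Aut(\PP)$.

\smallskip
Step~1. Proposition~\ref{base} gives a function $b$ for $F$ and a function $\tilde b$ for $F^{-1}$. Evaluating $F^{-1}\circ F$ and $F\circ F^{-1}$ at $(0,2\lambda,\lambda^2)$ shows that $\tilde b\circ b=b\circ\tilde b=\id$. So $b\in\Aut(\DD)$, and the automorphism $G=f_{1,b}^{-1}\circ F$ has the form
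$$G(a,s,p)=(G_1(a,s,p),s,p).$$

\smallskip
Step~2. By \eqref{royal}, $|G_1(0,2\lambda,\lambda^2)|<1-|\lambda|^2$ for $\lambda\in\DD$. The maximum principle gives $G_1(0,2\lambda,\lambda^2)\equiv0$, and in particular $G(0)=0$. Thus $G_1(\cdot,0,0)$ is an automorphism of the fibre $\DD$ that fixes $0$. By the Schwarz lemma, $G_1(a,0,0)=\omega a$ for some $\omega\in\TT$.

\smallskip
Step~3. The self-mapping $K=f_{\omega,\id}^{-1}\circ G=(\bar\omega G_1,s,p)$ of $\PP$ fixes $0$, and
$$K'(0)=I+N,\qquad N=\begin{pmatrix}0&*&*\\0&0&0\\0&0&0\end{pmatrix}.$$
Its $n$-th iterate has derivative $I+nN$ at $0$. These derivatives are bounded by the Cauchy estimates, so $N=0$. Cartan's uniqueness theorem \cite[Chapter~5]{Nar} says that a holomorphic self-mapping of a bounded domain which fixes a point and has derivative $I$ there is the identity. Hence $K=\id$, and $F=f_{1,b}\circ f_{\omega,\id}=f_{\omega,b}$.

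\smallskip
Finally, $f_{\omega,\nu}(0)=(0,2\nu(0),\nu(0)^2)$, so the orbit of $0$ is $\{0\}\times\Sigma$.
\end{proof}

\section{Proper self-mappings}\label{sec:proper}

Proposition~\ref{base} also yields the main result of \cite{STW}. As in that paper, we restrict the mapping to the fibres over $\Sigma$. The Schwarz--Pick lemma replaces the theorem on ellipsoids used there.

\begin{theorem}[Su, Tu, Wang]
Every proper holomorphic mapping $F:\PP\to\PP$ is one of the automorphisms $f_{\omega,\nu}$.
\end{theorem}

\begin{proof}
Let $b$ be given by Proposition~\ref{base}. By \eqref{royal}, the function $F_1(\cdot,2\lambda,\lambda^2)$ maps the disc of radius $1-|\lambda|^2$ properly to the disc of radius $1-|b(\lambda)|^2$. Up to scaling it is therefore a nonconstant finite Blaschke product.

Since $F$ is proper, the zeros of this function stay away from the boundary circle, locally uniformly in $\lambda$. By the argument principle, their number $k\geq1$ is constant, and the sum of their $j$-th powers is holomorphic in $\lambda$. For $j\geq1$ this sum has modulus at most $k(1-|\lambda|^2)^j$, so it vanishes identically. Hence all the zeros are at $0$, and
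\begin{equation}\label{mono}
F_1(a,2\lambda,\lambda^2)=\kappa(\lambda)a^k,\qquad|\kappa(\lambda)|(1-|\lambda|^2)^k=1-|b(\lambda)|^2,
\end{equation}
where $\kappa$ is holomorphic and has no zeros. Taking the Laplacian of the logarithm in the second equality we get
$$\frac{k}{(1-|\lambda|^2)^2}=\frac{|b'(\lambda)|^2}{(1-|b(\lambda)|^2)^2}.$$
By the Schwarz--Pick lemma, $k=1$ and $b\in\Aut(\DD)$.

Now $G=f_{1,b}^{-1}\circ F$ is proper and has the form $(G_1,s,p)$. Applying \eqref{mono} to $G$ gives $G_1(a,0,0)=\omega a$ with $\omega\in\TT$. Step~3 of the proof of Theorem~\ref{main} does not use injectivity, and it shows that $F=f_{\omega,b}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ALY} J.~Agler, Z.~A.~Lykova, N.~J.~Young, \emph{The complex geometry of a domain related to $\mu$-synthesis}, J. Math. Anal. Appl. 422 (2015), 508--543; arXiv:1403.1960.

\bibitem{Edi} A.~Edigarian, \emph{Proper holomorphic self-mappings of the symmetrized bidisc}, Ann. Polon. Math. 84 (2004), 181--184.

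\bibitem{EZ} A.~Edigarian, W.~Zwonek, \emph{Geometry of the symmetrized polydisc}, Arch. Math. (Basel) 84 (2005), 364--374; arXiv:math/0402033.

\bibitem{Kos2} \L.~Kosi\'nski, \emph{Geometry of quasi-circular domains and applications to tetrablock}, Proc. Amer. Math. Soc. 139 (2011), 559--569.

\bibitem{Kos} \L.~Kosi\'nski, \emph{The group of automorphisms of the pentablock}, Complex Anal. Oper. Theory 9 (2015), 1349--1359; arXiv:1403.5214.

\bibitem{Nar} R.~Narasimhan, \emph{Several Complex Variables}, University of Chicago Press, 1971.

\bibitem{RS} R.~Remmert, K.~Stein, \emph{Eigentliche holomorphe Abbildungen}, Math. Z. 73 (1960), 159--189.

\bibitem{Rud} W.~Rudin, \emph{Function Theory in the Unit Ball of $\CC^n$}, Springer, 1980.

\bibitem{STW} G.~Su, Z.~Tu, L.~Wang, \emph{Rigidity of proper holomorphic self-mappings of the pentablock}, J. Math. Anal. Appl. 424 (2015), 460--469; arXiv:1408.3306.

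\end{thebibliography}

\end{document}
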